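# A Short Proof of the Finite-Sample Guarantee for Smoothed Maximum Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Lee, Price and Valiant showed that, for every distribution $f$ on the line, Gaussian-smoothed maximum likelihood locates a shifted copy of $f$ to within $(1+o(1))\sqrt{2\log(1/\delta)/(n\mathcal I_r)}$ with probability $1-\delta$, where $\mathcal I_r$ is the smoothed Fisher information. We give a short, self-contained proof for the same estimator. One Taylor expansion replaces the separate estimates for the mean, variance and higher moments of the score, and the fundamental theorem of calculus replaces the net argument. The proof needs fewer hypotheses, and the same expansion gives the matching lower bound.

## 1 Introduction

In *location estimation*, a distribution $f$ on $\mathbb R$ is known, and we observe $n$ independent samples from its translate $f^\lambda$ by an unknown amount $\lambda$. The aim is to recover $\lambda$. For a fixed regular $f$ with Fisher information $\mathcal I$, the maximum likelihood estimate (MLE) is asymptotically Gaussian with variance $1/(n\mathcal I)$. The sample size at which this approximation takes hold can be arbitrarily large, depending on $f$.

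Gupta, Lee, Price and Valiant [GLPV22] found a substitute that is uniform in $f$. They add Gaussian noise of variance $r^2$ to the samples and to the model, and then solve the likelihood equation. The resulting error has the Gaussian tail predicted by the Fisher information $\mathcal I_r$ of the smoothed model, with the sharp leading constant. The purpose of this paper is to prove their theorem by a much shorter argument.

### 1.1 Obstacles to a Short Proof

Two difficulties account for most of the length of the original proof. Statement numbers for [GLPV22] refer to its arXiv version.

**The variance of the score can be tiny.** The smoothed score is sub-Gaussian at scale $1/r$, but its variance $\mathcal I_r$ may be far below $1/r^2$. The theorem needs the true variance, and needs it at shifted arguments. [GLPV22] bound every moment of the shifted score through a pointwise case analysis (Lemmas A.3–A.6), and separately estimate its mean and variance (Lemmas B.1–B.3).

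We observe that much less is needed. The theorem concerns only shifts much smaller than $r^2\sqrt{\mathcal I_r}$. In that range, it suffices for the cubic remainder of the moment generating function to carry a single factor of $\sqrt{\mathcal I_r}$. One application of Cauchy–Schwarz provides this factor.

**The empirical score need not be monotone.** To control every root, we must determine the sign of the empirical score on a whole interval. A union bound over a net costs a factor of at least $1/(r^2\mathcal I_r)$ in failure probability, which forces an extra hypothesis linking $r$ and $\delta$. We instead bound the supremum of the Chernoff statistic by its value at one endpoint plus the integral of a derivative. Markov's inequality is then applied once.

### 1.2 Results and Approach

We analyze the following algorithm from [GLPV22]. Here $s_r$ is the score function of the smoothed model.

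> **Algorithm 1: Local smoothed MLE**
>
> *Input:* the model $f$, a radius $r>0$, samples $x_1,\dots,x_n$, and an interval $[\ell,u]$.
>
> 1. Set $x_i'=x_i+rZ_i$, with $Z_1,\dots,Z_n$ independent standard Gaussians.
> 2. Form the empirical score $\hat s(\mu)=\sum_{i=1}^n s_r(x_i'-\mu)$.
> 3. Output any zero $\hat\lambda$ of $\hat s$ in $[\ell,u]$. If there is none, output $\ell$ if $\hat s$ is positive on the interval, and $u$ if it is negative.

The last sentence covers a case that [GLPV22] leave unspecified. It can occur when $\lambda$ is close to an endpoint.

**Theorem 1.1 (Local convergence).** *There is a universal constant $\gamma_0$ with the following property. Let $f$ be any distribution, let $r>0$ and $\delta\in(0,1)$, and put $L=\log\frac3\delta$. Suppose that $r^2\sqrt{\mathcal I_r}\ge\gamma\,\varepsilon_{\max}$ for some $\gamma\ge\gamma_0$. Then, with probability at least $1-\delta$,*

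$$
\hat s(\lambda-\varepsilon)<0<\hat s(\lambda+\varepsilon)
\qquad\text{whenever}\qquad
\Big(1+O\big(\tfrac1\gamma\big)\Big)\sqrt{\frac{2L}{n\mathcal I_r}}\le\varepsilon\le\varepsilon_{\max}.
$$

*If $\delta\le\frac12$, the same holds with $L=\log\frac1\delta$.*

This contains Theorem 1.1 of [GLPV22], and keeps only the first of its three numbered hypotheses. In particular, we do not assume that $\log\frac1{r\sqrt{\mathcal I_r}}$ is small compared with $\log\frac1\delta$.

The last sentence of the theorem matters only when $\log\frac1\delta<\gamma$. It is the one place where we use the Berry–Esseen theorem, and the global result of [GLPV22] does not require it.

Algorithm 2 in Section 5 obtains $[\ell,u]$ from a sample quantile and then runs Algorithm 1. This gives the main theorem.

**Theorem 1.2 (Global guarantee; special case of Theorem 5.1).** *Let $f$ have interquartile range $\mathrm{IQR}$. Let $\delta\le\frac12$, and let $n/\log\frac1\delta$ exceed a sufficiently large constant. Run Algorithm 2 with any positive radius $r^*=\Omega\big((\log\frac1\delta/n)^{1/8}\big)\,\mathrm{IQR}$. Then, with probability at least $1-\delta$,*

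$$
|\hat\lambda-\lambda|\le\left(1+O\Big(\frac{\log\frac1\delta}{n}\Big)^{1/4}+O\Big(\frac1{\log\frac1\delta}\Big)\right)\sqrt{\frac{2\log\frac1\delta}{n\mathcal I_{r^*}}}.
$$

Theorems 1.2 and 5.1 of [GLPV22] give this bound for $n\gg\log\frac1\delta\gg1$, with the larger term $O(1/\sqrt{\log(1/\delta)})$. They also require $r^*\ge 2^{-O(\sqrt{\log(1/\delta)})}\,\mathrm{IQR}$.

Finally, we recover their lower bound.

**Theorem 1.3 (Lower bound).** *There is a universal constant $K$ with the following property. Put*

$$
L=\log\frac1\delta,\qquad \zeta=\frac{\sqrt{L/n}}{r^2\mathcal I_r}+\frac1{\sqrt L},\qquad \varepsilon=(1-K\zeta)\sqrt{\frac{2L}{n\mathcal I_r}}.
$$

*If $K\zeta<1$, then every test between $f_r$ and $f_r^{2\varepsilon}$ based on $n$ samples errs with probability greater than $\delta$ under at least one of the two hypotheses.*

### 1.3 Notation

We write $f_r$ for the density of $f*\mathcal N(0,r^2)$, $s_r=f_r'/f_r$ for its score, and $\mathcal I_r=\mathbb E_{f_r}s_r^2$ for its Fisher information. The quantile function of $f$ is $Q$, extended to $0$ and $1$ by limits, and $\mathrm{IQR}=Q(\frac34)-Q(\frac14)$. An $O(\cdot)$ term may have either sign, and its constant does not depend on $f,r,n,\delta$ or $\gamma$.

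Translating and rescaling lets us assume $\lambda=0$ and $r=1$, which we do everywhere below except in Section 5 and the statement of Lemma 3.2. In these units we write $p$, $s$ and $I$ for the density, score and Fisher information, so that $I=r^2\mathcal I_r$. A smoothed sample is $X=Y+Z$, where $Y\sim f$ and $Z\sim\mathcal N(0,1)$ are independent, and $\hat s(t)=\sum_i s(X_i-t)$.

## 2 Related Work

The estimator, the quantile initialization and the form of the theorems are due to [GLPV22]. The simplest earlier analysis that we know is by Gupta, Lee and Price [GLP23]. They avoid uniform convergence by changing the estimator to a single Newton step from a pilot estimate computed on separate samples. Their one-dimensional proof still relies on the mean, variance and sub-gamma lemmas of [GLPV22]. They already remove the requirement that $\delta\to0$, and obtain the factor $1+O\big((\log\frac2\delta/n)^{1/10}\big)$. Theorem 5.1 gives the exponent $1/4$ at the same radius, for the original estimator and without sample splitting.

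Other finite-sample results address different questions. Minimax-optimal location estimators are constructed in [GLPV23]. Compton and Valiant [CV25] and Wang and Gao [WG26] study when two-point testing rates are attainable up to logarithmic or constant factors. Barnes and Dytso [BD26] prove sub-Gaussian tails for the MLE under regularity assumptions on the model.

Our tools are classical. The conditional-expectation formula for the score is Tweedie's formula [Rob56, Efr11]. It appears with the Gaussian shift identity in Lemma A.1 of [GLPV22]. Their Lemma B.2 extracts a factor $\sqrt{\mathcal I_r}$ by Cauchy–Schwarz when estimating the *mean* of the score, and we apply that idea to its whole moment generating function. Controlling an estimator through the supremum of a mean-one exponential process goes back to Ibragimov and Has'minskii [IH81]; see also Golubev and Spokoiny [GS09]. The lower bound uses the familiar change of measure to an intermediate distribution, as in [SGB67]. Ermakov [Erm25] treats asymptotic lower bounds of this kind.

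## 3 Exponential Moments of the Smoothed Score

We need three facts about smoothed distributions, all proved in Appendix A. The first two are standard.

**Lemma 3.1.** *We have $s(X)=-\mathbb E[Z\mid X]$ and $s'(X)=\operatorname{Var}(Z\mid X)-1$. For every measurable $h\ge0$ and every $t\in\mathbb R$,*

$$
\mathbb E\,h(X-t)=\mathbb E\big[h(X)\,e^{-tZ-t^2/2}\big].
$$

**Lemma 3.2.** *For every $f$ and $r>0$,*

$$
\frac{2}{3(\mathrm{IQR}+2r)}\le\sqrt{\mathcal I_r}\le\frac1r .
$$

The third is the key estimate. Part (a) says that, to second order, $s(X-t)$ has the moment generating function of $\mathcal N(tI,I)$. Part (b) is a crude bound that will let us vary $t$.

**Lemma 3.3.** *Let $M_\theta(t)=\mathbb E\,e^{-\theta s(X-t)}$. There is a universal constant $C_0$ such that, for $|\theta|\le|t|\le1$,*

*(a)* $\ \big|M_\theta(t)-\big(1-\theta tI+\tfrac12\theta^2I\big)\big|\le C_0\,|\theta|\,t^2\sqrt I$;

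*(b)* $\ \mathbb E\big[s'(X-t)^2\,e^{-\theta s(X-t)}\big]=O(M_\theta(t))$.

## 4 Analysis of the Local MLE

By symmetry it is enough to treat one side of the true parameter. Given $L\ge\frac12$ and $\gamma\ge\gamma_0$, set

$$
\theta=\sqrt{\frac{2L}{nI}},\qquad \kappa=\frac{C_0}{\gamma},\qquad a=\frac{\theta}{1-\kappa},\qquad b=\frac{\sqrt I}{\gamma},
$$

where $\gamma_0\ge\max(1,2C_0)$. Let $B$ be the event that $\hat s(t)\le0$ for some $t\in[a,b]$.

**Lemma 4.1.** $\ \mathbb P(B)\le(1+O(1/\gamma))\,e^{-L}$.

The proof is in Appendix B. The Chernoff bound at the single point $t=a$ already gives $e^{-L}$, so the lemma says that the rest of the interval costs almost nothing. The reason is a separation of scales. The mean of $e^{-\theta\hat s(t)}$ decays in $t$ at rate about $n\theta I$, whereas the ratio of this statistic to its mean changes at rate $O(\theta\sqrt n)$. The first rate is much larger whenever $[a,b]$ is nonempty.

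Appendix B also proves the following refinement, which is used only to remove the constant inside the logarithm.

**Lemma 4.2.** *If $L\ge\log2$ and $\gamma_0$ is large enough, then $\mathbb P(B)\le\frac12e^{-L}$.*

*Proof of Theorem 1.1.* In our units the hypothesis reads $\varepsilon_{\max}\le b$, and $a=(1+O(1/\gamma))\sqrt{2L/(nI)}$. For $L=\log\frac3\delta$ and large $\gamma_0$, Lemma 4.1 gives $\mathbb P(B)\le\delta/2$. For $L=\log\frac1\delta$, Lemma 4.2 gives the same bound. Reflecting the model and the samples about $0$ preserves $I$ and replaces $\hat s(t)$ by $-\hat s(-t)$. Hence the other side also fails with probability at most $\delta/2$. ∎

## 5 The Global Two-Stage Algorithm

As in [GLPV22], a sample quantile supplies the initial interval.

> **Algorithm 2: Global smoothed MLE**
>
> *Input:* the model $f$, a failure probability $\delta$, a radius $r>0$, and samples $x_1,\dots,x_n$.
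>
> 1. Put $q=\sqrt{2\log(4/\delta)/n}$, and choose $\alpha\in[q,1-q]$ to minimize $Q(\alpha+q)-Q(\alpha-q)$.
> 2. Let $x_\alpha$ be the $\lceil\alpha n\rceil$-th smallest sample. Set $\ell=x_\alpha-Q(\alpha+q)$ and $u=x_\alpha-Q(\alpha-q)$.
> 3. Run Algorithm 1 on $[\ell,u]$ with the same samples.

The minimum in Step 1 need not be attained exactly. Any $\alpha$ that gives a difference of at most $8q\,\mathrm{IQR}$ will do.

**Theorem 5.1 (Global guarantee).** *Let $\delta\in(0,1)$, $L=\log\frac6\delta$ and $\eta=(1+\mathrm{IQR}/r)^2\sqrt{L/n}$. If $\eta$ is below a sufficiently small universal constant, then with probability at least $1-\delta$ the output of Algorithm 2 satisfies*

$$
|\hat\lambda-\lambda|\le(1+O(\eta))\sqrt{\frac{2L}{n\mathcal I_r}}.
$$

*The same holds with $L=\log\frac2\delta$.*

*Proof.* For either choice of $L$ we have $q\le2\sqrt{L/n}\le\frac14$. The interval $[\frac14,\frac34]$ therefore contains $\lfloor\frac1{4q}\rfloor\ge\frac1{8q}$ consecutive intervals of length $2q$. Across one of them, $Q$ increases by at most $\varepsilon_{\max}:=8q\,\mathrm{IQR}$. Thus $u-\ell\le\varepsilon_{\max}$.

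Represent the samples as $\lambda+Q(U_i)$, with $U_i$ independent and uniform on $(0,1)$. By Hoeffding's inequality, the $\lceil\alpha n\rceil$-th smallest $U_i$ lies in $[\alpha-q,\alpha+q]$ except with probability $2e^{-2nq^2}\le\delta/2$. When it does, $\lambda\in[\ell,u]$.

By Lemma 3.2,

$$
\frac{\varepsilon_{\max}}{r^2\sqrt{\mathcal I_r}}\le\frac{12q\,\mathrm{IQR}\,(\mathrm{IQR}+2r)}{r^2}\le24\eta .
$$

So Theorem 1.1 applies with $\gamma=1/(24\eta)$ and failure probability $\delta/2$. It determines the sign of $\hat s$ at all distances from $\lambda$ between $\varepsilon_0=(1+O(\eta))\sqrt{2L/(n\mathcal I_r)}$ and $\varepsilon_{\max}$. This range is deterministic, so reusing the samples causes no difficulty.

Suppose that both events hold and that $\hat\lambda>\lambda+\varepsilon_0$. Since $\hat\lambda-\lambda\le u-\ell\le\varepsilon_{\max}$, we have $\hat s(\hat\lambda)>0$. Algorithm 1 outputs such a point only if it equals $\ell$. But $\ell\le\lambda$, a contradiction. The case $\hat\lambda<\lambda-\varepsilon_0$ is symmetric. ∎

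Theorem 1.2 follows. For its radius, $\eta=O\big((\log\frac1\delta/n)^{1/4}\big)$, and $\log\frac6\delta=\big(1+O(1/\log\frac1\delta)\big)\log\frac1\delta$.

## 6 The Matching Lower Bound

Theorem 1.3 shows that the leading constant cannot be improved when the samples come from $f_r$. The proof in [GLPV22] combines Hellinger and Kullback–Leibler estimates with a decomposition of the sample space according to the likelihood ratio. We instead compare both hypotheses with the shift halfway between them. Jensen's inequality then reduces the problem to two moments of a log-likelihood ratio, and Lemma 3.3(a) supplies both. The proof is in Appendix C.

## 7 Future Directions

The expansion behind Lemma 3.3 makes little use of the dimension, but our bound on the supremum is one-dimensional. It would be interesting to find an equally short argument that controls all nearby roots of the smoothed score in $\mathbb R^d$, where [GLP23] use a Newton step.

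## A Proofs for Section 3

*Proof of Lemma 3.1.* Let $\varphi$ be the standard Gaussian density. Then $p(x)=\mathbb E\,\varphi(x-Y)$ is positive and smooth, and we may differentiate under the expectation because all derivatives of $\varphi$ are bounded. Given $X=x$, the law of $Y$ has density $\varphi(x-y)/p(x)$ with respect to $f$. Since $\varphi'(z)=-z\varphi(z)$ and $\varphi''(z)=(z^2-1)\varphi(z)$,

$$
\frac{p'(x)}{p(x)}=-\mathbb E[Z\mid X=x],\qquad \frac{p''(x)}{p(x)}=\mathbb E[Z^2\mid X=x]-1 .
$$

The first two claims follow from $s=p'/p$ and $s'=p''/p-s^2$. For the third, condition on $Y$ and note that $Z-t$ has density $\varphi(z+t)=\varphi(z)e^{-tz-t^2/2}$. ∎

*Proof of Lemma 3.2.* By scaling, take $r=1$. Lemma 3.1 and Jensen's inequality give $I\le\mathbb EZ^2=1$. Since $p$ vanishes at $\pm\infty$,

$$
2\sup p\le\int|p'|=\mathbb E|s(X)|\le\sqrt I .
$$

With probability at least $\frac12\cdot\frac23$, both $Y\in[Q(\frac14),Q(\frac34)]$ and $|Z|\le1$. Hence $(\mathrm{IQR}+2)\sup p\ge\frac13$. ∎

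*Proof of Lemma 3.3.* Put $m=\mathbb E[Z\mid X]=-s(X)$. Then

$$
\mathbb E\,m=0,\qquad \mathbb E[mZ]=\mathbb E\,m^2=I. \tag{1}
$$

Let $G=|m|+|Z|+1$. By Jensen's inequality, $\mathbb Ee^{k|m|}\le\mathbb Ee^{k|Z|}$ for $k>0$. So $\mathbb Ee^{kG}=O(1)$ for each fixed $k$, whatever $f$ is.

For $|\tau|\le|t|\le1$, define

$$
w_\tau=\tau m-tZ-\tfrac12t^2,\qquad\text{so that}\qquad |w_\tau|\le|t|\,G .
$$

Lemma 3.1 gives $M_\tau(t)=\mathbb E\,e^{w_\tau}$. Using $|e^w-1-w|\le w^2e^{|w|}$,

$$
\frac{\partial}{\partial\tau}M_\tau(t)=\mathbb E\big[m\,e^{w_\tau}\big]
=\mathbb E\big[m(1+w_\tau)\big]+O\Big(t^2\,\mathbb E\big[|m|\,G^2e^G\big]\Big)
=(\tau-t)I+O\big(t^2\sqrt I\big).
$$

The last step uses (1) for the main term and Cauchy–Schwarz for the remainder. Integrating from $\tau=0$, where $M_0(t)=1$, to $\tau=\theta$ proves (a).

For (b), Lemma 3.1 gives $|s'(X)|\le\mathbb E[1+Z^2\mid X]$, so $\mathbb E\,s'(X)^4=O(1)$ by Jensen's inequality. The left side of (b) equals $\mathbb E[s'(X)^2e^{w_\theta}]$, which is $O(1)$ by Cauchy–Schwarz. Finally, $M_\theta(t)\ge e^{\mathbb Ew_\theta}\ge e^{-1/2}$. ∎

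## B Proofs for Section 4

*Proof of Lemma 4.1.* We may assume $a\le b$, since otherwise $B$ is empty. Then $\theta\le a\le b\le1$. The inequality $\theta\le b$, together with $2L\ge1$, gives

$$
\frac1{I\sqrt n}\le\frac1\gamma. \tag{2}
$$

Write $M=M_\theta$, and factor the Chernoff statistic as

$$
e^{-\theta\hat s(t)}=M(t)^n\,N(t),\qquad N(t)=\prod_{i=1}^n\frac{e^{-\theta s(X_i-t)}}{M(t)},\qquad \mathbb E\,N(t)=1 .
$$

**The first factor decays quickly.** For $t\in[a,b]$ we have $C_0t\sqrt I\le\kappa I$. By Lemma 3.3(a) and $1+x\le e^x$,

$$
M(t)^n\le\psi(t):=\exp\Big(n\theta I\big(\tfrac\theta2-(1-\kappa)t\big)\Big).
$$

The function $\psi$ is decreasing. Since $\kappa\le\frac12$,

$$
\psi(a)=e^{-n\theta^2I/2}=e^{-L},\qquad \int_a^b\psi(t)\,dt\le\frac{2e^{-L}}{n\theta I}. \tag{3}
$$

**The second factor varies slowly.** Let $\widetilde{\mathbb P}_t$ be the probability measure with density $N(t)$ with respect to $\mathbb P$. Under it, the $X_i$ are still independent and identically distributed. By Fubini's theorem, which Lemma 3.3 justifies, $M$ is absolutely continuous on $[a,b]$ with $M'(t)=\theta\,\mathbb E[s'(X-t)e^{-\theta s(X-t)}]$. Thus, for almost every $t$, the terms of

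$$
\frac{N'(t)}{N(t)}=\sum_{i=1}^n\Big(\theta s'(X_i-t)-\frac{M'(t)}{M(t)}\Big)
$$

have mean zero under $\widetilde{\mathbb P}_t$. By Lemma 3.3(b), each has variance $O(\theta^2)$. Therefore

$$
\mathbb E|N'(t)|=\widetilde{\mathbb E}_t\left|\frac{N'(t)}{N(t)}\right|=O(\theta\sqrt n). \tag{4}
$$

**Conclusion.** If $\hat s(t)\le0$ for some $t\in[a,b]$, then

$$
1\le\psi(t)N(t)\le\psi(t)\Big(N(a)+\int_a^t|N'|\Big)\le\underbrace{\psi(a)N(a)}_{U}+\underbrace{\int_a^b\psi\,|N'|}_{D}, \tag{5}
$$

where the last step uses that $\psi$ is decreasing. The right side does not depend on $t$. By (2), (3) and (4),

$$
\mathbb E\,U=e^{-L},\qquad \mathbb E\,D=O\Big(\frac{e^{-L}}{I\sqrt n}\Big)=O\Big(\frac{e^{-L}}\gamma\Big).
$$

Markov's inequality applied to $U+D$ proves the lemma. ∎

This completes the proof of Theorem 1.2, and of the first assertions of Theorems 1.1 and 5.1. It remains to remove the constant inside the logarithm.

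We use the Berry–Esseen theorem [Fel71, §XVI.5]: if $\xi_1,\dots,\xi_n$ are i.i.d. with variance $\sigma^2>0$, then the distribution function of their sum is uniformly within $O\big(\mathbb E|\xi_1-\mathbb E\xi_1|^3/(\sigma^3\sqrt n)\big)$ of that of the Gaussian with the same mean and variance.

*Proof of Lemma 4.2.* Keep the notation above. By (5) and Markov's inequality for $D$,

$$
\mathbb P(B)\le\mathbb P(U\ge0.9)+\mathbb P(D\ge0.1)\le e^{-L}\Big(\widetilde{\mathbb E}_a\,h(\log U)+O(1/\gamma)\Big),
$$

where $h(v)=e^{-v}\,\mathbf 1\{v\ge\log0.9\}$. Up to an additive constant, $\log U=\theta\sum_i\xi_i$ with $\xi_i=-s(X_i-a)$.

Take $m$, $G$ and $w=w_\theta$ as in the proof of Lemma 3.3, with $t=a$. By Lemma 3.1, the law of $\xi_i$ under $\widetilde{\mathbb P}_a$ is the law of $m$ under the weight $e^w/M(a)$. Since $|e^w-1|\le aGe^G$, we have $M(a)=1+O(1/\gamma)$. Cauchy–Schwarz gives

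$$
\mathbb E|m|^3=O(\sqrt I),\qquad \mathbb E\big[|m|^k\,|e^w-1|\big]=O(a\sqrt I)=O(I/\gamma)\quad(k=1,2,3).
$$

By (1), under $\widetilde{\mathbb P}_a$ each $\xi_i$ therefore has variance $(1+O(1/\gamma))I$ and third absolute central moment $O(\sqrt I)$.

The Berry–Esseen error is $O(1/(I\sqrt n))$, which is $O(1/\gamma)$ by (2). The Gaussian approximating $\log U$ has variance $(1+O(1/\gamma))\,2L$, so its density is at most $(1+O(1/\gamma))/\sqrt{4\pi L}$. The function $h$ has integral $1/0.9$ and total variation $2/0.9$. Integration by parts now gives, for $L\ge\log2$,

$$
\widetilde{\mathbb E}_a\,h(\log U)\le\frac1{0.9\sqrt{4\pi L}}+O(1/\gamma)\le0.38+O(1/\gamma).
$$

Taking $\gamma_0$ large enough proves the lemma. ∎

## C Proof of Theorem 1.3

Let $S_t=s(X-t)$ with $0<|t|\le\sqrt I$. Dividing Lemma 3.3(a) by $|\theta|$ and letting $\theta\to0$ gives the mean of $S_t$. Adding the cases $\theta=t$ and $\theta=-t$, and using $x^2\le e^x+e^{-x}-2$, bounds its second moment:

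$$
\mathbb E\,S_t=tI+O(t^2\sqrt I),\qquad \mathbb E\,S_t^2\le I+O(|t|\sqrt I)=O(I). \tag{6}
$$

We will take $K\ge2$, so that $\varepsilon/\sqrt I\le\sqrt2\,\zeta\le1$. By translation, we may take the two hypotheses to be the shifts of $p$ by $\pm\varepsilon$. Let $P_\pm$ be their $n$-sample densities. Their log-likelihood ratios against the unshifted model are

$$
\Lambda_\pm=\sum_{i=1}^n\log\frac{p(X_i\mp\varepsilon)}{p(X_i)}=-\sum_{i=1}^n\int_0^{\pm\varepsilon}s(X_i-t)\,dt .
$$

Under the unshifted model, (6) and Cauchy–Schwarz give

$$
\mathbb E\,\Lambda_\pm=-\frac{n\varepsilon^2I}2\Big(1+O\big(\varepsilon/\sqrt I\big)\Big),\qquad \operatorname{Var}\Lambda_\pm=O(n\varepsilon^2I).
$$

The two error probabilities of any test sum to at least

$$
A:=\int\min(P_+,P_-)=\mathbb E\,e^{\min(\Lambda_+,\Lambda_-)}.
$$

By Jensen's inequality, for a universal constant $C$,

$$
\log A\ge\mathbb E\min(\Lambda_+,\Lambda_-)\ge\min_\pm\mathbb E\Lambda_\pm-\sum_\pm\sqrt{\operatorname{Var}\Lambda_\pm}
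\ge-\frac{n\varepsilon^2I}2\Big(1+\frac{C\varepsilon}{\sqrt I}\Big)-C\varepsilon\sqrt{nI}.
$$

Our choice of $\varepsilon$ gives $n\varepsilon^2I/2\le(1-K\zeta)L$ and $\varepsilon\sqrt{nI}\le\sqrt{2L}\le\sqrt2\,L\zeta$. Hence

$$
\log A\ge-L+(K-3C)\,L\zeta .
$$

Take $K=3C+2$. Since $L\zeta\ge\sqrt L\ge1/\zeta>1$, we get $A\ge e^2\delta>2\delta$. So at least one of the two error probabilities exceeds $\delta$. ∎
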